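# Local Limit Theory for Nonlinear Functions of Long Memory Linear Processes, with an Application to Kernel Estimators near a Unit Root

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a local form of the non-central limit theorem. Partial sums of a nonlinear function of a long memory linear process obey the local limit theorems of Gnedenko and Stone, with a Hermite density in place of the normal. The function may be discontinuous or integer valued, its power rank may take any value in the non-central range, and the process need not be Gaussian. We also show that kernel sums and numbers of returns converge to the local time of the Hermite process. For autoregressions driven by such disturbances, we obtain the limits of kernel density estimators under both local and moderate deviations from a unit root.

*JEL codes*: C14; C22

*Keywords*: local limit theorem; non-central limit theorem; long memory; Hermite process; local time; mild integration.

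## 1 Introduction

Consider the partial sums
$$S_n=\sum_{t=1}^nG(\xi_t),\qquad \xi_t=\sum_{j=0}^\infty a_j\varepsilon_{t-j},\tag{1.1}$$
where $\{\varepsilon_t\}$ is i.i.d. and $\mathbb EG(\xi_0)=0$. The coefficients $a_j$ decay like $j^{-(1+D)/2}$ for some $D\in(0,1)$, so that $\{\xi_t\}$ has long memory.

If the power rank $q$ of $G$ satisfies $qD<1$, then $n^{-H}S_{\lfloor nr\rfloor}$ converges to a Hermite process $Z$ of order $q$ and index $H=1-qD/2$. This is the non-central limit theorem. It is due to Taqqu (1975, 1979) and Dobrushin and Major (1979) for Gaussian sequences, and to Surgailis (1982), Avram and Taqqu (1987) and Ho and Hsing (1997) for linear processes.

That theorem describes $S_n$ at the scale $n^H$. It does not give the probability that $S_n=0$, the number of returns to a point, or the number of observations in a kernel window. For independent summands, such questions are answered by the local limit theorems of Gnedenko (1948) and Stone (1965), and by convergence to Brownian local time. The corresponding statements for (1.1) would be
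$$\sup_x\big|n^H\,\mathbb P\{S_n\in[x,x+1]\}-p_Z(n^{-H}x)\big|\to0,\tag{1.2}$$
$$n^{H-1}\sum_{t=1}^nf(S_t)\rightsquigarrow\mathcal L_0(1,0)\int_{\mathbb R}f,\tag{1.3}$$
with the usual changes for lattice summands. Here $p_Z$ is the density of $Z(1)$, and $\mathcal L_0$ is the local time of $Z$. To our knowledge, neither statement has been established for nonlinear $G$ in general, or even for the sign of a Gaussian sequence. The purpose of this paper is to prove both.

Existing results rely on linearity, or on Gaussianity together with smoothness of $G$. For linear $G$, local limit theorems are given by Fortune, Peligrad and Sang (2021), and results of the form (1.3) by Jeganathan (2004) and Wang and Phillips (2009). For polynomial or weakly differentiable functions of Gaussian sequences, convergence of densities or in total variation is known when the limit is normal (Hu, Nualart, Tindel and Xu, 2015; Angst, Dalmao and Poly, 2023; Ebina, Nourdin and Peccati, 2025). Total variation convergence to non-normal limits is known within Wiener chaos (Breton and Nourdin, 2008; Nourdin and Poly, 2013), but it does not resolve events of probability $n^{-H}$. As for the limit process itself, Kerchev, Nourdin, Saksman and Viitasaari (2021) proved joint continuity of its local time for $q=2$, and Moldavskaya (2026) proved smoothness of its densities for every $q$.

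We follow the strategy that Duffy (2020), building on Wang and Phillips (2009), used for mildly integrated linear processes. It has two parts. The global part asks only for convergence of occupation measures, which can hold when the process has no functional limit. The local part bounds the characteristic function of a weighted sum in terms of its scale alone, uniformly in the weights. For linear processes that bound comes from writing the characteristic function as a product.

No such product is available for (1.1), because each innovation enters every later summand nonlinearly. Our main technical result, Proposition 2.1, supplies the bound nonetheless. We add independent Gaussian noise to $\{\xi_t\}$, which makes the summands conditionally independent, and then remove its effect on the law of $\{\xi_t\}$ by extrapolation.

Section 2 states the model, the local limit theorem and this bound. Section 3 gives a version of Duffy's convergence theorem that needs no densities, and uses it to obtain (1.3) and its extensions to autoregressions. The proofs are in Appendices A–C.

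*Notation.* Limits are as $n\to\infty$ unless indicated. We write $\rightsquigarrow$ for weak convergence and $\rightsquigarrow_{\rm fdd}$ for convergence of finite-dimensional distributions. Set $f_h(x)=h^{-1}f(x/h)$ and $\hat f(\lambda)=\int f(x)e^{-\mathrm i\lambda x}dx$. For a sequence $u$, set $\hat u(\omega)=\sum_tu_te^{-\mathrm it\omega}$. The standard normal density is $\varphi$, and $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm. The positive constants $c$ and $C$ may change between occurrences.

## 2 Local limit theorems under long memory

### 2.1 Data generating process

Let $v_t=G(\xi_t)$ and $G_\infty(y)=\mathbb EG(\xi_0+y)$. Under the following conditions $G_\infty$ is infinitely differentiable; see (A.1).

**Assumption LP.**

- **LP1.** $\{\varepsilon_t\}$ is i.i.d. with mean zero, unit variance and finite moments of all orders. Its density $f_\varepsilon$ is positive and infinitely differentiable, with $\int(f_\varepsilon^{(j)})^2/f_\varepsilon<\infty$ for every $j\ge1$.
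- **LP2.** $a_0=1$ and $a_j\sim c_aj^{-(1+D)/2}$, where $c_a\ne0$ and $D\in(0,1)$. Moreover $|\hat a(\omega)|^2\ge c|\omega|^{D-1}$ for almost every $\omega\in[-\pi,\pi]$.
- **LP3.** $G$ is measurable, $|G(x)|\le C(1+|x|)^m$ for some $m$, and $G_\infty(0)=0$. The power rank $q=\min\{j\ge1:G_\infty^{(j)}(0)\ne0\}$ satisfies $qD<1$.

Put $H=1-qD/2\in(\frac12,1)$ and $\gamma_q=G_\infty^{(q)}(0)$. The limit process is the multiple Wiener–Itô integral
$$Z(r)=\frac{\gamma_qc_a^q}{q!}\int_{\mathbb R^q}\Big\{\int_0^r\prod_{i=1}^q(s-y_i)_+^{-(1+D)/2}ds\Big\}dW(y_1)\cdots dW(y_q),\qquad r\in\mathbb R,\tag{2.1}$$
where $W$ is a two-sided Brownian motion.

*Remark 2.1.* (a) LP1 holds for normal, logistic and finite normal mixture innovations. LP2 holds for every stationary ARFIMA process with memory parameter $(1-D)/2$ and no moving average root on the unit circle.

(b) $G$ need not be continuous. Centred indicators of half-lines have $q=1$. For symmetric innovations, $G(x)=|x|-\mathbb E|\xi_0|$ has $q=2$, and $Z$ is then a Rosenblatt process.

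### 2.2 Lattices, kernels and bandwidths

The variable $v_0$ is *lattice* if it is concentrated on some $v_*+\delta\mathbb Z$, and its *span* is the largest such $\delta$. Let $\psi_v$ be its characteristic function. *Cramér's condition* is that $\limsup_{|\lambda|\to\infty}|\psi_v(\lambda)|<1$.

Call a symmetric interval $\Lambda$ *admissible* if, for some $c>0$,
$$1-|\psi_v(\lambda)|^2\ge c(\lambda^2\wedge1)\qquad\text{for all }\lambda\in\Lambda.\tag{2.2}$$
Since $\xi_0$ has a positive density and $\gamma_q\neq0$, $v_0$ is nondegenerate. Hence $[-\pi/\delta,\pi/\delta]$ is admissible in the lattice case. Every bounded symmetric interval is admissible in the non-lattice case, and $\mathbb R$ is admissible under Cramér's condition.

A *kernel* will mean any directly Riemann integrable function $f$. This includes indicators of bounded intervals and the usual smoothing kernels. Bandwidths are restricted relative to a scale $d_n\to\infty$.

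**Assumption BW.** $h_n=o(d_n)$, and either

- (a) $v_0$ is non-lattice and $\inf_nh_n>0$; or
- (b) Cramér's condition holds, and $h_n\ge d_n^{-B_0}$ for some $B_0<\infty$.

### 2.3 The local form of the non-central limit theorem

**Theorem 2.1.** *Suppose LP holds. Then $Z(1)$ has a bounded, infinitely differentiable density $p_Z$, and:*

*(i) if $v_0$ is concentrated on $v_*+\delta\mathbb Z$ and has span $\delta$,*
$$\sup_{x\in nv_*+\delta\mathbb Z}\big|n^H\,\mathbb P\{S_n=x\}-\delta\,p_Z(n^{-H}x)\big|\to0;$$

*(ii) if BW holds with $d_n=n^H$, then for every kernel $f$,*
$$\sup_{x\in\mathbb R}\Big|n^H\,\mathbb Ef_{h_n}(S_n-x)-p_Z(n^{-H}x)\int_{\mathbb R}f\Big|\to0.$$

Taking $h_n=1$ and $f=\mathbf 1_{[0,1]}$ gives (1.2) for every non-lattice $v_0$.

*Remark 2.2.* Smoothness of $p_Z$ is already known (Moldavskaya, 2026), although we do not use that result. The law of a chaos variable is supported on an interval, and a locally Lipschitz density for it is positive in the interior (Nualart, 2006, Propositions 2.1.7 and 2.1.8). As $\mathbb EZ(1)=0$, this gives $p_Z(0)>0$. Thus (i) identifies the exact order of the return probability.

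By Fourier inversion, the theorem reduces to an integrable bound on the characteristic function of $n^{-H}S_n$. Section 3 needs that bound for weighted sums, and in the presence of arbitrary further terms. We therefore prove it in the following form.

**Proposition 2.1.** *Suppose LP holds. Let $\Lambda$ be admissible, $w_0\in(0,1]$ and $M<\infty$. There is a constant $C$ with the following property. Let $\lambda_1,\dots,\lambda_T$ be real, and let $I\subset\{1,\dots,T\}$ consist of $n$ consecutive integers. If $\lambda_t=\lambda w_t$ on $I$, where $\lambda\in\Lambda$ and $w_t\in[w_0,1]$, then*
$$\Big|\mathbb E\exp\Big(\mathrm i\sum_{t=1}^T\lambda_tv_t\Big)\Big|\le C\big[1+(|\lambda|\wedge1)n^H\big]^{-M}.\tag{2.3}$$

This is a nonlinear counterpart of Lemma C.4 in Duffy (2020). Creating conditional independence is a classical route to local limit theorems; see Dobrushin and Tirozzi (1977), and Giuliano and Weber (2017) for the extraction of Bernoulli parts. Two further difficulties arise here.

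First, a non-Gaussian linear process need not contain an independent white noise component. We therefore add noise. Shifting i.i.d. innovations has a cost governed by Fisher information (Shepp, 1965), and a Richardson extrapolation reduces the cost of our noise to an arbitrary power of its Hilbert–Schmidt size.

Second, white noise smooths $S_n$ only up to the scale $n^{1/2}$, far below $n^H$. At low frequencies we instead use noise that is constant on long blocks, whose length depends on $\lambda$. A block sum responds to such noise like a polynomial of degree $q$ with a non-random leading coefficient. We detect this by taking $q$th differences, as in Weyl's method.

## 3 Convergence to occupation densities

### 3.1 A general framework

Theorem 3.1 of Duffy (2020) assumes that the occupation measures of an array converge, and that its increments have bounded conditional densities. We retain the first assumption. The second is unavailable, since $S_n$ may be discrete, and we replace it by a bound on characteristic functions. Let $\{X_{n,t}\}_{t=1}^n$ be a real array, and let $c_n\to\infty$.

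**Assumption OD.**

- **OD1.** There are random finite measures $\nu_r$ on $\mathbb R$ such that
$$\frac1n\sum_{t\le nr}g(X_{n,t})\rightsquigarrow_{\rm fdd}\int g\,d\nu_r,$$
over $r\in[0,1]$ and bounded Lipschitz $g$.
- **OD2.** For each $B<\infty$ there are functions $\Psi_{n,k}\ge0$ and numbers $\beta=\beta_{n,s,t}\in[-1,1]$ such that
$$\big|\mathbb E\exp\{\mathrm i\lambda X_{n,s}+\mathrm i\lambda'(X_{n,t}-\beta X_{n,s})\}\big|\le\Psi_{n,s}(\lambda)\Psi_{n,t-s}(\lambda')$$
for $1\le s\le t\le n$ and $|\lambda|,|\lambda'|\le Bc_n$. Moreover, the quantities
$$Q_n(A)=\frac1n\sum_{k=0}^n\int_{A\le|\lambda|\le Bc_n}\Psi_{n,k}(\lambda)\,d\lambda,\qquad Q(A)=\limsup_nQ_n(A)$$
satisfy $Q(0)<\infty$ and $Q(A)\to0$ as $A\to\infty$.

Let $\mathcal D_A(x)=\sin(Ax)/(\pi x)$ and $\mu_A(r,a)=\int\mathcal D_A(x-a)\,\nu_r(dx)$.

**Theorem 3.1.** *Suppose OD holds. As $A\to\infty$, $\mu_A(r,a)$ converges in $L^2$ to a limit $\mu(r,a)$, and $\mu(r,\cdot)$ is almost surely a density for $\nu_r$. For every kernel $f$,*
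$$\frac{c_n}n\sum_{t\le nr}f[c_n(X_{n,t}-a_n)]\rightsquigarrow\mu(r,a)\int_{\mathbb R}f,\tag{3.1}$$
*jointly for any finite collection of times $r$ and sequences $a_n\to a$.*

When $\nu_r$ is the occupation measure of a process on $[0,r]$, $\mu$ is its local time, defined by Fourier inversion as in Berman (1969). By Fejér's theorem it agrees with the continuous version whenever one exists.

### 3.2 Application to autoregressions with a root near unity

Let
$$x_t=\rho_nx_{t-1}+v_t,\qquad x_0=0,\qquad\rho_n\in[\tfrac12,1].$$
We distinguish two classes of sequences, and set $d_n=k_n^H$ in both:

- *local to unity*: $n(\rho_n-1)\to c\le0$, and $k_n=n$;
- *mildly integrated*: $\rho_n\to1$ with $n(1-\rho_n)\to\infty$, and $k_n=\lfloor(1-\rho_n)^{-1}\rfloor$.

Every sequence with $\rho_n\to1$ has a subsequence of one of these types. Define the Hermite–Ornstein–Uhlenbeck processes
$$J_c(r)=Z(r)+c\int_0^re^{c(r-s)}Z(s)\,ds,\qquad U(r)=\int_0^\infty e^{-s}[Z(r)-Z(r-s)]\,ds.$$
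Let $\mathcal L_c$ be the local time of $J_c$, and $p_U$ the continuous density of $U(0)$. The proof below shows that both exist. Set
$$\mu(r,a)=\begin{cases}\mathcal L_c(r,a)&\text{if }\{\rho_n\}\text{ is local to unity},\\ r\,p_U(a)&\text{if }\{\rho_n\}\text{ is mildly integrated.}\end{cases}$$

**Theorem 3.2.** *Suppose LP holds.*

*(i) Let $\{\rho_n\}$ be local to unity or mildly integrated. Suppose BW holds and $nh_n/d_n\to\infty$. Then for every kernel $f$ and $a_n\to a$,*
$$\frac{d_n}n\sum_{t\le nr}f_{h_n}(x_t-d_na_n)\rightsquigarrow\mu(r,a)\int_{\mathbb R}f.$$

*(ii) Suppose $v_0$ is integer valued and is not concentrated on $k\mathbb Z$ for any $k\ge2$. If $z_n$ are integers with $n^{-H}z_n\to a$, then*
$$n^{H-1}\,\#\{t\le nr:S_t=z_n\}\rightsquigarrow\mathcal L_0(r,a).$$

*Both limits hold jointly over finite collections of times and levels.*

*Remark 3.1.* Part (i) gives (1.3) when $\rho_n=h_n=1$ and $a_n=0$. Part (ii) covers the walk with steps $\operatorname{sgn}\xi_t$, when $\xi_0$ has median zero.

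*Remark 3.2.* In the local-to-unity case, $nh_n/d_n\to\infty$ already implies the lower bound in BW(b). Under Cramér's condition, the bandwidth restrictions are therefore those of the linear theory.

*Remark 3.3.* Under mild integration, the occupation measures over all time intervals converge to multiples of a single nondegenerate law. No measurable path has this property. So $d_n^{-1}x_{\lfloor nr\rfloor}$ has no weak limit even in $L^1[0,1]$, and the formulation OD1 is needed.

The limiting density is normal in Duffy (2020), and normal up to a random shift in Duffy and Kasparis (2021). Here $p_U$ is non-normal whenever $q\ge2$, because a nonzero element of a higher Wiener chaos is never Gaussian (Nualart and Peccati, 2005).

## 4 Conclusion

The non-central limit theorem extends to unit scale, both for probabilities and for occupation times, at every power rank in its range. The function $G$ need satisfy only a growth condition, and the only arithmetic distinction is the classical one between lattice and non-lattice summands.

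The smoothness that $G$ may lack is supplied by the innovation density. Our argument does not cover discrete or heavy-tailed innovations, or the range $qD\ge1$.

## A Proof of Theorem 2.1

Assumption LP is in force throughout the appendices, except in Section B.1. Write $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm and $\mathcal F_t=\sigma(\varepsilon_s:s\le t)$.

### A.1 Preliminaries

For measurable $\Phi$ with $|\Phi(x)|\le C_0(1+|x|)^m$, and $1\le k\le\infty$, let
$$\Phi_k(y)=\mathbb E\,\Phi\Big(y+\sum_{0\le j<k}a_j\varepsilon_{-j}\Big).$$
By LP1 and the Cauchy–Schwarz inequality, $\int(1+|e|)^m|f_\varepsilon^{(j)}(e)|\,de<\infty$ for all $j$. Hence $\Phi_1$ is smooth, with $\Phi_1^{(j)}(y)=(-1)^j\int\Phi(y+e)f_\varepsilon^{(j)}(e)\,de$. Averaging over the remaining innovations gives
$$|\Phi_k^{(j)}(y)|\le C_j(1+|y|)^m,\qquad\text{uniformly in }1\le k\le\infty.\tag{A.1}$$

The next lemma uses the projection method of Ho and Hsing (1997) and Wu (2006); compare Lemma C.2 of Duffy (2020).

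**Lemma A.1.** *Let $I$ consist of $n$ consecutive integers, and let $p\ge2$. Suppose the functions $\Phi^t$, $t\in I$, satisfy the growth bound above with common constants. Write*
$$\sum_{t\in I}[\Phi^t(\xi_t)-\mathbb E\Phi^t(\xi_t)]=\mathcal M+\mathcal N,\qquad\mathcal M=\sum_{t\in I}\big\{\Phi^t(\xi_t)-\mathbb E[\Phi^t(\xi_t)\mid\mathcal F_{t-1}]\big\}.$$
*Then $\|\mathcal M\|_p\le Cn^{1/2}$, and:*

*(i) if $|(\Phi_k^t)'(y)|\le L(1+|y|)^m$ for all $k,t,y$, then $\|\mathcal N\|_p\le CLn^{1-D/2}$;*

*(ii) if $(\Phi_\infty^t)^{(j)}(0)=0$ for $1\le j<q'$, then $\|\mathcal N\|_p\le Cn^{1-D'/2}$ for every $D'\in(0,1)$ with $D'\le q'D$.*

*Proof.* The bound on $\mathcal M$ is Burkholder's inequality. Let $P_s=\mathbb E[\cdot\mid\mathcal F_s]-\mathbb E[\cdot\mid\mathcal F_{s-1}]$ and $W_k=\sum_{j\ge k}a_j\varepsilon_{t-j}$. Put $\varsigma=k^{-D/2}$, so that $\|W_k\|_p\le C_p\varsigma$ for all $p$, and $|a_k|\le C\varsigma$. Drop the superscript $t$. For $k\ge1$ and an independent copy $\varepsilon^*$ of $\varepsilon_0$,
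$$P_{t-k}\Phi(\xi_t)=\mathbb E\big[\Phi_k(W_{k+1}+a_k\varepsilon_{t-k})-\Phi_k(W_{k+1}+a_k\varepsilon^*)\mid\mathcal F_{t-k}\big].\tag{A.2}$$
In case (i), the mean value theorem gives $\|P_{t-k}\Phi(\xi_t)\|_p\le CLk^{-(1+D)/2}$.

In case (ii), Taylor's formula and (A.1) give, for $1\le j<q'$,
$$0=\mathbb E\Phi_k^{(j)}(W_k)=\sum_{i=0}^{q'-j-1}\Phi_k^{(j+i)}(0)\frac{\mathbb EW_k^i}{i!}+O(\varsigma^{q'-j}).$$
Downward induction on $j$ yields $|\Phi_k^{(j)}(0)|\le C\varsigma^{q'-j}$. Therefore
$$|\Phi_k'(y)|\le C(\varsigma+|y|)^{q'-1}(1+|y|)^m.$$
It follows from (A.2) that $\|P_{t-k}\Phi(\xi_t)\|_p\le C|a_k|\varsigma^{q'-1}\le Ck^{-(1+D')/2}$.

Finally, $\mathcal N=\sum_s\sum_{t\in I,\,t>s}P_s\Phi^t(\xi_t)$ is a sum of martingale differences indexed by $s$. Both claims follow from Burkholder's inequality and
$$\sum_s\Big(\sum_{t\in I,\,t>s}(t-s)^{-(1+D')/2}\Big)^2\le Cn\cdot n^{1-D'}+Cn^2\sum_{k\ge n}k^{-1-D'}\le Cn^{2-D'}.\qquad\square$$

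Part (ii), with $q'=q$ and $D'=qD$, gives
$$\Big\|\sum_{t\in I}w_tv_t\Big\|_2\le C|I|^H\max_t|w_t|.\tag{A.3}$$

Let $A_q$ be the $q$th Appell polynomial of $\xi_0$, characterised by $\mathbb EA_q(\xi_0+y)=y^q$. We use the following theorem of Surgailis (1982) and Avram and Taqqu (1987). Suppose the innovations are i.i.d., standardised, and have $2q$ finite moments, that $a_j\sim c_aj^{-(1+D)/2}$, and that $qD<1$. Then $(\gamma_q/q!)\,n^{-H}\sum_{t\le nr}A_q(\xi_t)\rightsquigarrow_{\rm fdd}Z(r)$.

Apply Lemma A.1(ii) to $G-\gamma_qA_q/q!$, with $q'=q+1$ and $D'>qD$. Its partial sums are $o(n^H)$ in $L^2$. This recovers the non-central limit theorem under LP:
$$n^{-H}S_{\lfloor nr\rfloor}\rightsquigarrow_{\rm fdd}Z(r).\tag{A.4}$$

Call a function *band-limited* if it is continuous and integrable, with compactly supported Fourier transform.

**Lemma A.2.** *For every kernel $f$ and $\epsilon>0$, there are band-limited $f^-\le f\le f^+$ with $\int(f^+-f^-)<\epsilon$.*

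*Proof.* Enclose $f$ between integrable step functions, on an equally spaced grid, whose integrals differ by less than $\epsilon/2$. Their heights are absolutely summable. The indicator of a bounded interval has a continuous majorant and minorant, each with Fourier transform supported in $[-B,B]$ and each at $L^1$ distance $2\pi/B$ from it (Selberg's functions; see Vaaler, 1985). Replace each step by the appropriate one of these, and take $B$ large. $\square$

### A.2 Fourier inversion

Let $\psi_n$ and $\psi_Z$ be the characteristic functions of $n^{-H}S_n$ and $Z(1)$. By (A.4), $\psi_n\to\psi_Z$. By Proposition 2.1, for every $M$,
$$|\psi_n(\lambda)|\le C(1+|\lambda|\wedge n^H)^{-M}\qquad\text{if }n^{-H}\lambda\in\Lambda.\tag{A.5}$$
Thus $|\psi_Z(\lambda)|\le C(1+|\lambda|)^{-M}$, which gives the claims about $p_Z$.

In case (i),
$$n^H\,\mathbb P\{S_n=x\}=\frac\delta{2\pi}\int_{|\lambda|\le\pi n^H/\delta}e^{-\mathrm i\lambda x/n^H}\psi_n(\lambda)\,d\lambda.$$
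In case (ii), if $f$ is band-limited,
$$n^H\,\mathbb Ef_{h_n}(S_n-x)=\frac1{2\pi}\int e^{-\mathrm i\lambda x/n^H}\hat f(\lambda h_n/n^H)\psi_n(\lambda)\,d\lambda.$$
In both cases a fixed admissible $\Lambda$ covers the range of integration, and that range has length polynomial in $n$. By (A.5) with $M$ large, the part with $|\lambda|>n^H$ is negligible. On the remaining part, dominated convergence applies to the integrand without the factor $e^{-\mathrm i\lambda x/n^H}$. The convergence is therefore uniform in $x$.

Since $p_Z$ is bounded, Lemma A.2 extends (ii) to all kernels. $\square$

## B Proofs of Theorems 3.1 and 3.2

### B.1 Proof of Theorem 3.1

Fix $B$, and apply OD2 with $2B$ in place of $B$. Let $\mathcal T\subset\{1,\dots,n\}$. Let $\chi$ be a function with $|\chi|\le1$ that vanishes outside $\{A\le|\lambda|\le Bc_n\}$. For $s\le t$,
$$\lambda X_{n,s}-\lambda'X_{n,t}=(\lambda-\beta\lambda')X_{n,s}-\lambda'(X_{n,t}-\beta X_{n,s}).$$
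Expanding the square below, and integrating first over $\lambda$, we obtain
$$\begin{aligned}\mathbb E\Big|\frac1n\sum_{t\in\mathcal T}\int\chi(\lambda)e^{\mathrm i\lambda X_{n,t}}d\lambda\Big|^2&\le\frac2{n^2}\sum_{s\le t}\iint|\chi(\lambda)\chi(\lambda')|\,\Psi_{n,s}(\lambda-\beta\lambda')\Psi_{n,t-s}(-\lambda')\,d\lambda\,d\lambda'\\&\le2Q_n(0)Q_n(A).\end{aligned}\tag{B.1}$$

*Existence of the density.* The function $\mathcal D_A(x)=(2\pi)^{-1}\int_{-A}^Ae^{\mathrm i\lambda x}d\lambda$ is bounded and Lipschitz. Take $\chi(\lambda)=e^{-\mathrm i\lambda a}\mathbf 1\{A<|\lambda|\le A'\}$ in (B.1), and let $n\to\infty$ using OD1. This gives
$$\mathbb E|\mu_{A'}(r,a)-\mu_A(r,a)|^2\le Q(0)Q(A).$$
So $\mu_A(r,a)\to\mu(r,a)$ in $L^2$, uniformly in $a$, and the limit may be taken jointly measurable in $a$ and the sample point.

If $g$ is a band-limited Schwartz function, then $\int g(a)\mu_A(r,a)\,da=\int g\,d\nu_r$ for large $A$. Hence $\int g(a)\mu(r,a)\,da=\int g\,d\nu_r$ almost surely. A countable family of such functions is dense in Schwartz space, so $\mu(r,\cdot)$ is almost surely a density for $\nu_r$.

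*Convergence.* Let $T_n(f)$ be the left side of (3.1). If $\hat f$ is supported in $[-B,B]$, then
$$T_n(f)=\frac1{2\pi n}\sum_{t\le nr}\int\hat f(\lambda/c_n)e^{\mathrm i\lambda(X_{n,t}-a_n)}d\lambda.$$
The part with $|\lambda|\le A$ equals
$$\hat f(0)\,\frac1n\sum_{t\le nr}\mathcal D_A(X_{n,t}-a)+o(1).$$
By OD1 it converges weakly to $\hat f(0)\mu_A(r,a)$, jointly over finite collections. By (B.1), the remaining part has limiting second moment at most $CQ(0)Q(A)$. Letting $A\to\infty$ proves (3.1) for band-limited $f$.

For a general kernel, take $f^\pm$ from Lemma A.2. Then $T_n(f^-)\le T_n(f)\le T_n(f^+)$, and the gap converges weakly to $\mu(r,a)\int(f^+-f^-)$. Let $\epsilon\to0$. $\square$

### B.2 Proof of Theorem 3.2

For part (i), we verify OD with $X_{n,t}=x_t/d_n$ and $c_n=d_n/h_n$. The hypotheses give $c_n\to\infty$, $c_n/n\to0$ and $c_n\le Cd_n^{1+B_0}$, where $B_0=0$ under BW(a).

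**Verification of OD2.** Take $\beta=\rho_n^{t-s}$. Then
$$\lambda X_{n,s}+\lambda'(X_{n,t}-\beta X_{n,s})=\frac\lambda{d_n}\sum_{j=1}^s\rho_n^{s-j}v_j+\frac{\lambda'}{d_n}\sum_{j=s+1}^t\rho_n^{t-j}v_j.$$
For both classes of sequences, $\inf_n\rho_n^{k_n}>0$. By BW, the frequencies $\lambda/d_n$ and $\lambda'/d_n$ lie in a fixed admissible interval.

Apply Proposition 2.1 twice, with exponent $2M$. First let $I$ be the last $s\wedge k_n$ indices of the first sum. Then let it be the last $(t-s)\wedge k_n$ indices of the second; the resulting bound is trivial if $t=s$. The geometric mean of the two bounds gives the inequality in OD2, with
$$\Psi_{n,k}(\lambda)=C\big[1+(|\lambda|\wedge d_n)y_k\big]^{-M},\qquad y_k=\Big(\frac{k\wedge k_n}{k_n}\Big)^H.$$

Choose $\alpha\in(0,1)$ with $H(1+\alpha)<1$, and take $M\ge2$. For $k\ge1$, since $y_k\le1$,
$$\int_{A\le|\lambda|\le d_n}\Psi_{n,k}\le Cy_k^{-1}(1+Ay_k)^{-\alpha}\le C(1+A)^{-\alpha}y_k^{-1-\alpha}.$$
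Also $n^{-1}\sum_{k=1}^ny_k^{-1-\alpha}\le C$. The term $k=0$ and the frequencies $|\lambda|>d_n$ contribute to $Q_n(A)$ at most
$$\frac{Cc_n}n\sum_{k=0}^n\big[1+(k\wedge k_n)^H\big]^{-M}\le C\Big(\frac{c_n}n+c_nd_n^{-M}\Big).$$
This tends to zero for large $M$. Hence $Q(A)\le C(1+A)^{-\alpha}$.

**OD1 when $\{\rho_n\}$ is local to unity.** Let $Y_n(r)=n^{-H}S_{\lfloor nr\rfloor}$. By (A.3),
$$\|Y_n(r)-Y_n(r')\|_2\le C(|r-r'|+n^{-1})^H.$$
Approximation by step functions and (A.4) therefore give $Y_n\rightsquigarrow Z$ in $L^1[0,1]$.

Summation by parts yields $x_t=S_t-(1-\rho_n)\sum_{j<t}\rho_n^{t-1-j}S_j$. Thus $n^{-H}x_{\lfloor nr\rfloor}$ is $Y_n(r)$ plus an integral transform of $Y_n$. The kernels of these transforms are uniformly bounded, and converge almost everywhere to $ce^{c(r-s)}\mathbf 1\{s<r\}$. By the extended continuous mapping theorem, $n^{-H}x_{\lfloor n\cdot\rfloor}\rightsquigarrow J_c$ in $L^1[0,1]$.

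The maps $y\mapsto\int_0^rg(y(s))\,ds$ are continuous on $L^1[0,1]$. So OD1 holds, with $\nu_r$ the occupation measure of $J_c$ on $[0,r]$.

**OD1 when $\{\rho_n\}$ is mildly integrated.** Splitting $x_t$ into stretches of length $k_n$ and using (A.3) gives $\sup_t\|x_t\|_2\le Cd_n$. Fix an integer $T$, and divide $\{1,\dots,\lfloor nr\rfloor\}$ into windows of length $Tk_n$. The leftover has length $o(n)$.

In the window following time $t_0$, write $x_{t_0+j}=\rho_n^jx_{t_0}+x_j^*$. By stationarity of $\{v_t\}$, the sequence $(x_j^*)$ has the law of $(x_j)$. For bounded Lipschitz $g$,
$$\frac1{Tk_n}\sum_{j=1}^{Tk_n}\mathbb E\big|g(x_{t_0+j}/d_n)-g(x_j^*/d_n)\big|\le\frac C{Tk_n(1-\rho_n)}\le\frac CT.$$
Since $k_n(\rho_n-1)\to-1$, the local-to-unity argument applies on the time scale $k_n$. It shows that the window average of $g(x_j^*/d_n)$ converges weakly to $T^{-1}\int_0^Tg(J_{-1}(s))\,ds$. Hence
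$$\limsup_n\mathbb E\Big|\frac1n\sum_{t\le nr}g(X_{n,t})-r\,\mathbb Eg(U(0))\Big|\le\frac CT+\mathbb E\Big|\frac1T\int_0^Tg(J_{-1}(s))\,ds-\mathbb Eg(U(0))\Big|.$$

Now $J_{-1}(s)=U(s)-e^{-s}U(0)$. The process $U$ is stationary and ergodic, being a shift-equivariant functional of the increments of $W$. The right side therefore vanishes as $T\to\infty$. So OD1 holds, with $\nu_r$ equal to $r$ times the law of $U(0)$.

In particular, $\mathbb Ee^{\mathrm i\lambda U(0)}=\lim_nn^{-1}\sum_t\mathbb Ee^{\mathrm i\lambda X_{n,t}}$. Proposition 2.1, applied for $t\ge k_n$, bounds its modulus by $C(1+|\lambda|)^{-M}$. Thus $p_U$ exists and is smooth, and $\mu_A(r,a)\to rp_U(a)$. Part (i) now follows from Theorem 3.1.

**Part (ii).** The span $\delta$ is an integer. We have $v_0\equiv v_*\pmod\delta$, where $v_*$ is coprime to $\delta$. So $S_t\equiv z_n\pmod\delta$ exactly when $t$ lies in one residue class $\mathcal T_n$ modulo $\delta$. Consequently
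$$n^{H-1}\#\{t\le nr:S_t=z_n\}=\frac\delta{2\pi n}\sum_{t\in\mathcal T_n,\,t\le nr}\int_{|\lambda|\le\pi n^H/\delta}e^{\mathrm i\lambda(S_t-z_n)/n^H}d\lambda.$$

The verification of OD2 above is valid with $c_n=d_n=n^H$ and $B=\pi/\delta$. The modulus of the characteristic function in OD2 has period $2\pi n^H/\delta$ in $\lambda$. In deriving (B.1), we may therefore reduce $\lambda-\lambda'$ modulo this period. So (B.1) holds for frequencies up to $\pi n^H/\delta$.

It follows that $\mu_A\to\mathcal L_0$ in $L^2$, as before, and that the frequencies $|\lambda|>A$ are negligible as $n\to\infty$ and then $A\to\infty$. The frequencies $|\lambda|\le A$ contribute
$$\frac\delta n\sum_{t\in\mathcal T_n,\,t\le nr}\mathcal D_A\big(n^{-H}(S_t-z_n)\big)=\frac1n\sum_{t\le nr}\mathcal D_A(n^{-H}S_t-a)+o_p(1),$$
because $\mathcal D_A$ is bounded and Lipschitz and $\mathbb E|S_{t+j}-S_t|\le C$ for $j\le\delta$. By OD1, this converges weakly to $\mu_A(r,a)$. Let $A\to\infty$. $\square$

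## C Proof of Proposition 2.1

### C.1 Preliminaries

Write $\xi=(\xi_1,\dots,\xi_T)$. Throughout, $\eta,\eta_1,\eta_2,\dots$ are independent standard normal variables, independent of $\{\varepsilon_t\}$. The first lemma allows us to add noise to $\xi$.

**Lemma C.1.** *Let $\phi^1,\dots,\phi^N$ be real sequences supported in $\{1,\dots,T\}$. Put $\zeta=\sum_b\eta_b\phi^b$, and*
$$\Gamma_{bb'}=\frac1{2\pi}\int_{-\pi}^\pi\frac{\hat\phi^b(\omega)\overline{\hat\phi^{b'}(\omega)}}{|\hat a(\omega)|^2}\,d\omega.$$
*For every measurable $F$ with $|F|\le1$, and every integer $M\ge1$,*
$$|\mathbb EF(\xi)|\le2^M\max_{1\le j\le M}\big|\mathbb EF(\xi+\sqrt j\,\zeta)\big|+C_M\|\Gamma\|_{\rm HS}^M.\tag{C.1}$$
*The constant $C_M$ depends only on $M$ and $f_\varepsilon$.*

*Proof.* Define $u^b\in\ell^2(\mathbb Z)$ by $\hat u^b=\hat\phi^b/\hat a$. Then $\phi_t^b=\sum_ja_ju^b_{t-j}$, and $\Gamma$ is the Gram matrix of the $u^b$. It suffices to prove
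$$\Big|\sum_{j=0}^M(-1)^j\binom Mj\mathbb EF(\xi+\sqrt j\,\zeta)\Big|\le C_M\|\Gamma\|_{\rm HS}^M.\tag{C.2}$$
We prove this for arbitrary $u^b\in\ell^2(\mathbb Z)$, with $\phi^b$ defined as their moving averages. Since $a_0=1$, the vector $\xi$ has a density, so $x\mapsto\mathbb EF(\xi+x)$ is continuous. By truncation, we may therefore assume that all the $u^b$ are supported in a finite set $\mathcal J$.

Condition on the innovations outside $\mathcal J$. Those inside have density $\varpi=f_\varepsilon^{\otimes\mathcal J}$. Let $\Sigma=\sum_bu^b(u^b)^\top$, so that $\|\Sigma\|_{\rm HS}=\|\Gamma\|_{\rm HS}$. Let $\mathsf T_s$ denote convolution with $N(0,s\Sigma)$. Its generator is $\mathsf L=\frac12\sum_{i,i'}\Sigma_{ii'}\partial_i\partial_{i'}$.

Adding $\sqrt j\,\zeta$ to $\xi$ amounts to replacing $\varpi$ by $\mathsf T_j\varpi$. So the left side of (C.2) is at most $\|(\mathsf T_1-\mathrm{Id})^M\varpi\|_{L^1}$. All derivatives of $\varpi$ are integrable, and hence
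$$(\mathsf T_1-\mathrm{Id})^M\varpi=\int_{[0,1]^M}\mathsf T_{s_1+\dots+s_M}\mathsf L^M\varpi\,ds.$$
As $\mathsf T_s$ is a contraction on $L^1$, the norm in question is at most
$$\|\mathsf L^M\varpi\|_{L^1}\le\|(\mathsf L^M\varpi/\varpi)(\varepsilon)\|_2.$$
Now
$$\frac{\mathsf L^M\varpi}\varpi(\varepsilon)=2^{-M}\sum_{\mathbf i\in\mathcal J^{2M}}\Sigma_{i_1i_2}\cdots\Sigma_{i_{2M-1}i_{2M}}\,\mathcal H_{\mathbf i},\qquad\mathcal H_{\mathbf i}=\prod_{s\in\mathcal J}\frac{f_\varepsilon^{(\alpha_s)}}{f_\varepsilon}(\varepsilon_s),$$
where $\alpha_s$ counts the occurrences of $s$ in $\mathbf i$.

The factors of $\mathcal H_{\mathbf i}$ with $\alpha_s\ge1$ are independent. By LP1 they have mean zero and finite variance. So $\mathbb E\mathcal H_{\mathbf i}^2\le C_M$, and $\mathcal H_{\mathbf i}$ is orthogonal to $\mathcal H_{\mathbf i'}$ unless $\mathbf i$ and $\mathbf i'$ have the same set of entries. For each $\mathbf i$ there are at most $(2M)^{2M}$ such $\mathbf i'$. The second moment of the sum is therefore at most
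$$C_M\sum_{\mathbf i}\Sigma_{i_1i_2}^2\cdots\Sigma_{i_{2M-1}i_{2M}}^2=C_M\|\Sigma\|_{\rm HS}^{2M}.\qquad\square$$

The second lemma measures the effect of a small amount of noise on one summand.

**Lemma C.2.** *Let $\Lambda$ be admissible, and put $V_{\lambda,\tau}(y)=1-|\mathbb Ee^{\mathrm i\lambda G(y+\tau\eta)}|^2$. There are a compact interval $J$ and $c>0$ such that*
$$\int_JV_{\lambda,\tau}(y)\,dy\ge c\tau^2(\lambda^2\wedge1)\qquad\text{for all }\lambda\in\Lambda,\ \tau\in(0,1].$$

*Proof.* Let $e(x)=e^{\mathrm i\lambda G(x)}$, and let $\xi'$ be an independent copy of $\xi_0$. By (2.2), $\mathbb E|e(\xi_0)-e(\xi')|^2\ge c(\lambda^2\wedge1)$. The integrand is at most $(\lambda^2\wedge1)[4+(G(\xi_0)-G(\xi'))^2]$. So, for some $R$ not depending on $\lambda$, half of this lower bound comes from $\{|\xi_0|,|\xi'|\le R\}$. Since $\xi_0$ has a bounded density,
$$c(\lambda^2\wedge1)\le\int_{|x|\le2R}\int_{|y|\le R}|e(y+x)-e(y)|^2\,dy\,dx.$$

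Let $\Omega(x)=\int_{|y|\le3R}|e(y+x)-e(y)|^2dy$ and $k=\lceil1/\tau\rceil$. Divide the increment $x$ into $k$ equal steps. By the Cauchy–Schwarz inequality, the inner integral above is at most $k^2\Omega(x/k)$. As $1\le k\tau\le2$, it follows that
$$c(\lambda^2\wedge1)\le8\tau^{-2}\int_{|x|\le2R}\Omega(\tau x)\,dx.$$

On the other hand,
$$V_{\lambda,\tau}(y)=\frac12\iint|e(y+\tau z+\tau x)-e(y+\tau z)|^2\varphi(z)\varphi(z+x)\,dx\,dz.$$
Restrict this integral to $|z|\le1$ and $|x|\le2R$, and integrate over $y\in J=[-3R-1,3R+1]$. This gives $\int_JV_{\lambda,\tau}\ge c\int_{|x|\le2R}\Omega(\tau x)\,dx$, which proves the claim. $\square$

We apply Lemma C.1 to $F(x)=\exp\{\mathrm i\sum_t\lambda_tG(x_t)\}$, with $M$ arbitrarily large, and fix $j\in\{1,\dots,M\}$. The noise is always supported in $I$. Conditional on $\xi$, the terms outside $I$ therefore contribute only a factor of modulus one. Constants may depend on $M$, $\Lambda$, $w_0$ and the model, but not on $T$, $I$ or the $\lambda_t$.

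### C.2 High frequencies

Suppose $|\lambda|\ge n^{-1/8}$. It suffices to show that $|\mathbb EF(\xi)|$ is smaller than any power of $n^{-1}$, and we may assume that $n$ is large.

Take $\zeta_t=\theta\eta_t$ for $t\in I$, where $\theta^2=n^{-9/16}$. By LP2, $|\hat a|^{-2}$ is bounded. So $\Gamma$ is an $n\times n$ matrix with operator norm at most $C\theta^2$, and
$$\|\Gamma\|_{\rm HS}\le C\theta^2n^{1/2}=Cn^{-1/16}.\tag{C.3}$$

Put $\tau=\sqrt j\,\theta$ and $V_t=V_{\lambda_t,\tau}(\xi_t)\in[0,1]$. Conditioning on $\xi$ gives
$$|\mathbb EF(\xi+\sqrt j\,\zeta)|\le\mathbb E\prod_{t\in I}(1-V_t)^{1/2}\le\mathbb E\exp\Big(-\frac12\sum_{t\in I}V_t\Big).$$

Let $\xi_t^-=\xi_t-\varepsilon_t$ and $\bar V_t=\mathbb E[V_t\mid\mathcal F_{t-1}]$. The density $f_\varepsilon$ is positive and continuous, and $\lambda_t\in\Lambda$. So Lemma C.2 gives
$$\bar V_t=\int V_{\lambda_t,\tau}(y)f_\varepsilon(y-\xi_t^-)\,dy\ge cn^{-13/16}\,\mathbf 1\{(\xi_t^-)^2\le2\mathbb E\xi_0^2\}.$$

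Let $\mathcal E=\{\sum_{t\in I}(\xi_t^-)^2\le n\,\mathbb E\xi_0^2\}$. On $\mathcal E$, at least $n/2$ of these indicators equal one, so $\sum_t\bar V_t\ge cn^{3/16}$. To bound $\mathbb P(\mathcal E^c)$, apply Lemma A.1(i) to $\Phi(x)=x^2$. In this case $\mathcal N=\sum_t[(\xi_t^-)^2-\mathbb E\xi_0^2+1]$, and so
$$\mathbb P(\mathcal E^c)=\mathbb P\{\mathcal N>n\}\le C_pn^{-pD/2}\qquad\text{for every }p.$$

Since $e^{-x}\le1-x/2$ on $[0,1]$, we have $\mathbb E[e^{-V_t}\mid\mathcal F_{t-1}]\le e^{-\bar V_t/2}$. Iterating gives $\mathbb E\exp(-\sum_tV_t+\frac12\sum_t\bar V_t)\le1$. By Jensen's inequality, the square root of this variable also has mean at most one. Therefore
$$\mathbb E\exp\Big(-\frac12\sum_{t\in I}V_t\Big)\le e^{-cn^{3/16}}+C_pn^{-pD/2}.$$
Combine this with (C.1) and (C.3). As $M$ and $p$ are arbitrary, (2.3) follows in this case.

### C.3 Low frequencies

Suppose $|\lambda|<n^{-1/8}$, and put $K=|\lambda|n^H\le n$. We must show that $|\mathbb EF(\xi)|$ is smaller than any power of $K^{-1}$, and may assume that $K$ is large.

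*Choice of noise.* Set
$$\kappa=\frac{2H-1}{32q},\qquad\theta=K^{-\kappa},\qquad N=\lfloor K^\kappa\rfloor,\qquad\ell=\big\lceil(|\lambda|\theta^q)^{-1/H}\big\rceil.$$
Then
$$1\le|\lambda|\theta^q\ell^H\le2,\qquad\ell\ge|\lambda|^{-1}\ge K^{1/8},\qquad n/\ell\ge\tfrac12K^{1-q\kappa}\ge N.\tag{C.4}$$
So $I$ contains disjoint intervals $I_1,\dots,I_N$ of length $\ell$. Take $\phi^b=\theta\ell^{-D/2}\mathbf 1_{I_b}$. By LP2,
$$\Gamma_{bb}\le C\theta^2\ell^{-D}\int_{-\pi}^\pi(\ell^2\wedge\omega^{-2})|\omega|^{1-D}d\omega\le C\theta^2.$$
Hence
$$\|\Gamma\|_{\rm HS}\le\operatorname{tr}\Gamma\le CN\theta^2\le CK^{-\kappa}.\tag{C.5}$$

Put $\tau=\sqrt j\,\theta\ell^{-D/2}\le1$, and define
$$Y_b(z)=\sum_{t\in I_b}\lambda_tG(\xi_t+\tau z),\qquad\chi_b=\int e^{\mathrm iY_b(z)}\varphi(z)\,dz.$$
Conditioning on $\xi$ gives
$$|\mathbb EF(\xi+\sqrt j\,\zeta)|\le\mathbb E\prod_{b=1}^N|\chi_b|.\tag{C.6}$$

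*The $q$th differences are nearly deterministic.* Write
$$\Delta_y^qY(z)=\sum_{i=0}^q(-1)^{q-i}\binom qiY(z+iy).$$
For $z,y\in[0,1]$, we have $\Delta_y^qY_b(z)=\lambda\sum_{t\in I_b}w_t\Phi(\xi_t)$, where $\Phi(x)=\Delta_{\tau y}^qG(x+\tau z)$. The function $\Phi$ satisfies a growth bound uniformly in $z$, $y$ and $\tau$.

Differencing commutes with smoothing, so $\Phi_k(x)=\Delta_{\tau y}^qG_k(x+\tau z)$. Applying (A.1) to $G$ gives
$$|\Phi_k'(x)|\le C\tau^q(1+|x|)^m,\qquad\mathbb E\Phi(\xi_0)=\gamma_q(\tau y)^q+O(\tau^{q+1}).$$
Write
$$\Delta_y^qY_b(z)=\alpha_by^q+R_b(z,y),\qquad\alpha_b=\gamma_q\tau^q\lambda\sum_{t\in I_b}w_t.$$
Since $|\lambda|\ell\tau^q=j^{q/2}|\lambda|\theta^q\ell^H$, (C.4) shows that $c\le|\alpha_b|\le C$. By Lemma A.1(i), for every $p\ge2$,
$$\|R_b(z,y)\|_p\le C_p|\lambda|\big(\ell\tau^{q+1}+\ell^{1/2}+\tau^q\ell^{1-D/2}\big)\le C_p\big(\tau+\theta^{-q}\ell^{1/2-H}+\ell^{-D/2}\big).$$
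By (C.4) and the choice of $\kappa$, the middle term is at most $K^{-q\kappa}$. So the whole bound is at most $C_pK^{-\kappa'}$, where $\kappa'=\kappa\wedge(D/16)$. By Minkowski's inequality, $\bar R_b=\int_0^1\!\int_0^1|R_b(z,y)|\,dz\,dy$ satisfies
$$\|\bar R_b\|_p\le C_pK^{-\kappa'}.\tag{C.7}$$

*Each block gives a contraction.* Write $\chi_b=|\chi_b|e^{\mathrm i\vartheta}$. Then
$$\int|e^{\mathrm iY_b(z)}-e^{\mathrm i\vartheta}|^2\varphi(z)\,dz=2(1-|\chi_b|).$$
The coefficients of $\Delta_y^q$ are integers with sum zero. It follows that
$$\big|e^{\mathrm i\Delta_y^qY_b(z)}-1\big|\le\sum_{i=0}^q\binom qi\big|e^{\mathrm iY_b(z+iy)}-e^{\mathrm i\vartheta}\big|.$$
Integrate over $(z,y)\in[0,1]^2$. Since $\varphi$ is bounded below on $[0,q+1]$, we obtain
$$\int_0^1|e^{\mathrm i\alpha_by^q}-1|\,dy-\bar R_b\le C(1-|\chi_b|)^{1/2}.$$
The integral on the left is at least some $c_1>0$, because $|\alpha_b|$ lies in a compact subset of $(0,\infty)$. Thus there is $c_2>0$ such that $|\chi_b|\le1-c_2$ whenever $\bar R_b\le c_1/2$.

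By (C.7) and Markov's inequality,
$$\mathbb E\prod_{b=1}^N|\chi_b|\le(1-c_2)^N+C_pNK^{-p\kappa'}.$$
Combining this with (C.1), (C.5) and (C.6) gives
$$|\mathbb EF(\xi)|\le C\big(e^{-cK^\kappa}+K^{\kappa-p\kappa'}+K^{-M\kappa}\big).$$
As $M$ and $p$ are arbitrary, this proves (2.3). $\square$
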